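\documentclass[10pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\setminus}
\newcommand{\e}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title[Extending holomorphic mappings without handlebodies]
{Extending holomorphic mappings from subvarieties \\ without model handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32Q28, 32E30, 32T15, 32U05}
\keywords{Stein manifolds, complex structures, holomorphic mappings}

\begin{abstract}
Forstneri\v c and Slapar proved that a continuous map from a Stein manifold
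$X$ to a complex manifold, holomorphic on a closed subvariety $A$, is homotopic
relative to $A$ to a map which is holomorphic for a deformed Stein structure,
the deformation being trivial near $A$. We give a short proof. The
h-principles and the model handlebodies are replaced by one estimate of a Levi
form. The argument is the same in all dimensions, and the smooth structure is
left unchanged also when $\dim_\C X=2$.
\end{abstract}
\maketitle

\section{Introduction}
Cartan's extension theorem for holomorphic functions on subvarieties of Stein
manifolds has no counterpart for maps to a general complex manifold $Y$. The
identity map of a large disc, for instance, may be replaced by two points of
$\C$ and a nonconstant map from them to the unit disc: no entire extension
exists, although continuous ones do. Forstneri\v c and Slapar \cite{FS2}
discovered that such analytic obstructions disappear when the complex structure
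of the source is allowed to move. This paper contains a new proof of their
theorem, in the following form.

\begin{theorem}
\label{T1}
Suppose that $(X,J)$ is a Stein manifold, $A\subset X$ is a closed complex
subvariety, $Y$ is a complex manifold, and $f\colon X\to Y$ is a continuous map
whose restriction to $A$ is holomorphic. Then there are a homotopy of
integrable complex structures $J_t$ on $X$ and a homotopy of continuous maps
$f_t\colon X\to Y$ $(t\in[0,1])$ such that
\begin{itemize}
\item[(i)] $J_0=J$, every $J_t$ is Stein, and all $J_t$ equal $J$ on a fixed
neighborhood of $A$;
\item[(ii)] $f_0=f$, all $f_t$ equal $f$ on $A$, and $f_1$ is
$J_1$-holomorphic.
\end{itemize}
\end{theorem}

As in \cite{FS2}, the new structure comes from a domain in $X$.

\begin{theorem}
\label{T2}
For $X$, $A$, $Y$ and $f$ as above there are a Stein domain $\Omega$ with
$A\subset\Omega\subset X$, a holomorphic map $\wt f\colon\Omega\to Y$, and a
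smooth family of diffeomorphisms $h_t\colon X\to h_t(X)\subset X$
$(t\in[0,1])$ such that
\begin{itemize}
\item[(i)] $h_0=id_X$, $h_t(X)=X$ for $t<1$, $h_1(X)=\Omega$, and all $h_t$
equal the identity on a fixed neighborhood of $A$;
\item[(ii)] $\wt f\circ h_1$ is homotopic to $f$ relative to $A$.
\end{itemize}
\end{theorem}

Theorem \ref{T1} follows by taking $J_t=h_t^*J$ and the homotopy in (ii), since
$(X,J_t)$ is biholomorphic to $(X,J)$ or to $\Omega$.

For $\dim_\C X\ne2$ these statements contain theorems 1.1 and 1.2 of
\cite{FS2}; the case $A=\emptyset$ goes back to \cite{FS1}. (See also
\cite[\S 10.9]{F3}.) The proof in \cite{FS2} decomposes $X$ into handles
relative to $A$, makes the core discs totally real and their boundaries
Legendrian by means of h-principles, and thickens the discs using Eliashberg's
model handlebodies \cite{E,FK}. In dimension two it needs Casson handles and
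yields only a homeomorphism.

The closest later work is due to Cieliebak and Eliashberg
\cite[Theorem 8.43 and Remark 8.44]{CE}. They showed that in the result of
\cite{FS1} a Stein surface may keep its smooth structure, and that the
intermediate structures may be chosen Stein. We take from their book the idea
of using stable discs of a plurisubharmonic function, which makes the
h-principles unnecessary. The hard step that remains is to surround such a
disc by a whole family of strongly pseudoconvex hypersurfaces. In \cite{CE}
this is done by constructing rotationally symmetric model hypersurfaces in
$\C^n$ from several pieces, repeating the construction with a parameter,
turning the resulting family into a foliation, and transplanting it to $X$.
An outline is given in \cite[\S\S 2--3]{CE2}.

Here that step is replaced by a formula. If $\phi$ is the given function and
$y$ is \emph{any} smooth normal coordinate along the stable disc, we pass from
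$\phi$ to
\[
	\phi+\beta(|y|),
\]
where $\beta$ vanishes outside a thin tube and equals $-\infty$ near the disc.
One estimate shows that all level sets stay strongly pseudoconvex, while the
critical point disappears. No normal form, real analytic approximation or
smoothing of corners is needed. The differential inequality which we impose on
$\beta$ is modeled on Struwe's equation $\beta''+\beta'^3/(2r)=0$, used for the
model hypersurfaces in \cite[\S 2]{CE2}. There are two further simplifications.
The subvariety is kept out of the way by making the gradient of $\phi$ point
outward along the boundary of a large compact set. Moreover, the diffeomorphism
$h_1$ is obtained by pushing compact sets into $\Omega$, so that no
handlebodies have to be matched.

The geometric construction is in \S 2. In \S 3 we derive the approximation
lemma that we need from standard results. The theorems are proved in \S 4,
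together with approximation on a holomorphically convex set, and \S 5 comments
on Stein surfaces.

\section{The main lemma}
Let $X$ be a Stein manifold of dimension $n$, and let $\cH(X)$ be its algebra
of holomorphic functions. We use two classical facts
\cite[Theorems 5.1.6 and 5.2.10]{Ho}. The sets $\{\phi\le c\}$ of a smooth
plurisubharmonic exhaustion function $\phi$ are $\cH(X)$-convex. Conversely,
if $S$ is a compact $\cH(X)$-convex set and $U\supset S$ is open, then some
smooth strongly plurisubharmonic exhaustion function is negative on $S$ and
positive on $X\bs U$.

We write $d^c=i(\overline\di-\di)$, and $\cL_\phi(v)$ denotes the Levi form of
$\phi$ on a vector $v\in T^{1,0}X$. Where $\phi$ is strongly plurisubharmonic,
let $Z_\phi$ be its gradient for the K\"ahler metric
$dd^c\phi(\cdot,J\cdot)$. Equivalently,
\begin{equation}
\label{grad}
	dd^c\phi(Z_\phi,\cdot\,)=d^c\phi .
\end{equation}
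In particular $d^c\phi(Z_\phi)=0$. If $\kappa'>0$ and $\kappa''\ge0$, then
substitution in \eqref{grad} gives
\begin{equation}
\label{rescale}
	Z_{\kappa\circ\phi}
	=\frac{\kappa'(\phi)}{\kappa'(\phi)+\kappa''(\phi)\,d\phi(Z_\phi)}\;Z_\phi .
\end{equation}

Fix a smooth strongly plurisubharmonic exhaustion function $\rho$ on $X$, and
let $L=\{\rho\le c\}$ for a regular value $c$. Given a smooth plurisubharmonic
exhaustion function $\phi$ on $X$, consider the compact sets
\[
	W_\phi=\{\phi\le0\},\qquad \Sigma_\phi=L\cap\{\phi\ge0\}.
\]
We call $\phi$ \emph{adapted to $L$} if
\begin{itemize}
\item[(a)] $\phi$ is strongly plurisubharmonic at every point of $\Sigma_\phi$,
\item[(b)] the critical points of $\phi$ in $\Sigma_\phi$ are nondegenerate
and lie in $\{\phi>0\}$, and
\item[(c)] $d\rho(Z_\phi)>0$ on $\Sigma_\phi\cap bL$.
\end{itemize}

\begin{lemma}
\label{main}
Let $\phi$ be adapted to $L$ and have $m\ge1$ critical points in $\Sigma_\phi$.
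There is a smooth compact totally real disc $M\subset\Sigma_\phi$, with
$M\cap W_\phi=bM$, which has the following property. For every open set
$U\supset W_\phi\cup M$ there is a function $\psi$, adapted to $L$ and with
$m-1$ critical points in $\Sigma_\psi$, such that
\[
	\{\phi<0\}\subset\{\psi<0\},\qquad W_\phi\cup M\subset W_\psi\subset U .
\]
In particular $W_\phi\cup M$, being an intersection of sets $W_\psi$, is
$\cH(X)$-convex.
\end{lemma}

\begin{proof}
\emph{Step 1: The disc.}
Choose $\eta>0$ so small that (a) and (c) hold with $L\cap\{\phi\ge-2\eta\}$ in
place of $\Sigma_\phi$, and that $\phi$ has no critical points in
$L\cap\{-2\eta\le\phi\le0\}$. Let $p$ be a critical point in $\Sigma_\phi$ with
the least value of $\phi$, and let $k$ be its Morse index. By (c) we have
$p\in\Int L$.

Follow backwards a nonconstant trajectory of $Z_\phi$ which tends to $p$. By
(c) it cannot meet $bL$ while $\phi\ge-2\eta$, and by the choice of $p$ it
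cannot approach another critical point there. Hence it reaches the level
$-2\eta$ inside $\Int L$. By the stable manifold theorem these trajectories,
together with $p$, fill a smooth compact $k$-disc $D\subset\Int L$ with
$bD=D\cap\{\phi=-2\eta\}$. The only critical point of $\phi|_D$ is a
nondegenerate maximum at $p$. We set $M=D\cap\{\phi\ge0\}$. (If $k=0$, then
$M=D=\{p\}$.)

By \eqref{grad} and Cartan's formula, the flow $\Phi_t$ of $Z_\phi$ satisfies
$\Phi_t^*d^c\phi=e^td^c\phi$. For $\xi\in TD$ we have $d\Phi_t(\xi)\to0$ as
$t\to+\infty$, and so $d^c\phi(\xi)=e^{-t}d^c\phi(d\Phi_t(\xi))\to0$. Thus
\begin{equation}
\label{isotropic}
	d^c\phi|_{TD}=0 .
\end{equation}
Then $dd^c\phi|_{TD}=0$ as well, so $D$ is totally real.

The normal bundle of $D$ is trivial. Choose smooth tubular coordinates
$(x,y)$, with $x\in D$ and $y\in\R^{2n-k}$, in which $D=\{y=0\}$. Write
\[
	r=|y|,\qquad N_\e=D\times\{r\le\e\}.
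\]

\emph{Step 2: The estimate.}
We claim that there are $\gamma,\e_0>0$ with the following property. Let
$\beta$ be a smooth function on an interval in $(0,\e_0]$ whose derivative
$b=\beta'$ satisfies
\begin{equation}
\label{ineq}
	b\ge0,\qquad b'\ge-\gamma\Bigl(1+\frac{b^3}{r}\Bigr).
\end{equation}
Then $\wt\phi=\phi+\beta(r)$, wherever it is defined in $N_{\e_0}$, has no
critical points and has positive definite Levi form on $\ker\di\wt\phi$.
None of the constants below depends on $\beta$.

We begin with the Levi form. For $v\in T^{1,0}X$ put
$w=(\di y_j(v))_j\in\C^{2n-k}$. Since $D$ is totally real, the map $v\mapsto w$
is injective near $D$. We normalize $v$ by $|w|=1$; then
$\cL_\phi(v)\ge\lambda$ near $D$ for some constant $\lambda>0$. Let $e=y/r$ and
write
\[
	w=w_0e+w',\qquad w_0=e\cdot w,\qquad |w_0|^2+|w'|^2=1,
\]
where the dot is the complex bilinear product. The chain rule gives
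$\di r(v)=w_0$ and $\cL_r(v)=|w'|^2/r+O(1)$. Hence, for some $C\ge1$,
\begin{equation}
\label{levi}
	\cL_{\wt\phi}(v)\ge\lambda+b'|w_0|^2+b\Bigl(\frac{|w'|^2}{r}-C\Bigr).
\end{equation}

By \eqref{isotropic} we have $d^c\phi=\sum_j a_j\,dy_j+O(r)$ with bounded
\emph{real} coefficients $a_j$. Taking $(1,0)$-parts gives
$\di\phi(v)=i\,a\cdot w+O(r)$. The equation $\di\wt\phi(v)=0$ therefore reads
\[
	(b+i\,a\cdot e)\,w_0=-i\,a\cdot w'+O(r).
\]
As $a\cdot e$ is real, the factor on the left has modulus at least $b$. After
enlarging $C$ we get, for $v\in\ker\di\wt\phi$,
\begin{equation}
\label{tangent}
	b^2|w_0|^2\le C\bigl(|w'|^2+r^2\bigr).
\end{equation}
Take $\gamma=\min\{\lambda/2,\,1/(2C)\}$ and $\e_0\le1$. By \eqref{ineq} and
\eqref{tangent},
\[
	b'|w_0|^2\ge-\frac\lambda2-\frac{b}{2r}\bigl(|w'|^2+r^2\bigr),
\]
so \eqref{levi} yields
\[
	\cL_{\wt\phi}(v)\ge\frac\lambda2+b\Bigl(\frac{|w'|^2}{2r}-2C\Bigr).
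\]
The right side is positive if $b<b_0:=\lambda/(4C)$. If $b\ge b_0$, then
\eqref{tangent} gives
\[
	|w'|^2\ge\frac{b_0^2-Cr^2}{b_0^2+C},
\]
and the right side is again positive provided that $\e_0$ is small.

Next, a critical point of $\wt\phi$ lies in the set $\{d_x\phi=0\}$. This set
meets $D$ only at $p$. By the implicit function theorem its intersection with
$N_{\e_0}$ is a graph $x=x(y)$ when $\e_0$ is small. The tangent space of the
graph at $p$ is orthogonal to $T_pD$ for the Hessian of $\phi$, whose index is
$k=\dim D$. Thus $q(y)=\phi(x(y),y)$ has a nondegenerate minimum at $0$, and
after decreasing $\e_0$ its radial derivative is positive for $0<r\le\e_0$.
Since $b\ge0$, the same holds for $q(y)+\beta(r)$, which is the restriction of
$\wt\phi$ to the graph. This proves the claim. Taking $\beta=0$ we also see
that $p$ is the only critical point of $\phi$ in $N_{\e_0}$.

\emph{Step 3: The function $\beta$.}
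Fix $\e\le\e_0$ so small that $N:=N_\e$ lies in $U\cap\Int L$ and that
$\phi<-\eta$ on $E:=bD\times\{r\le\e\}$. Let $\theta\colon\R\to[0,1]$ be
smooth, with $\theta=1$ for $r\le\e/3$ and $\theta=0$ for $r\ge2\e/3$. Solve
\[
	b'=-\gamma\,\theta(r)\Bigl(1+\frac{b^3}{(1+b)\,r}\Bigr),\qquad b(\e)=0,
\]
in the direction of decreasing $r$. The solution is nonincreasing in $r$,
vanishes for $r\ge2\e/3$, and satisfies \eqref{ineq}. If it existed on all of
$(0,\e]$, then on $(0,\e/3]$ we would have $b\ge b(\e/3)>0$ and hence
$(1/b)'\ge\mathrm{const}/r$. This is impossible, because $1/b>0$ and $1/r$ is
not integrable at $0$. So $b\to+\infty$ as $r$ decreases to some $r_0>0$. On
$(r_0,\e]$ the equation gives $-(\log(1+b))'\le\mathrm{const}\,(1+b)$, whence
$\int_{r_0}^\e b=+\infty$. Therefore
\[
	\beta(r)=-\int_r^\e b(s)\,ds\quad(r_0<r\le\e),\qquad
	\beta(r)=-\infty\quad(0\le r\le r_0)
\]
defines a continuous function $[0,\e]\to[-\infty,0]$ which vanishes near $\e$.

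\emph{Step 4: The function $\psi$.}
Set $\wt\phi=\phi+\beta(r)$ on $N$ and $\wt\phi=\phi$ on $X\bs N$. Outside $E$
this function is continuous, and smooth where it is finite. Near $E$ we have
$\wt\phi\le\phi<-\eta$. By Step 2, on the compact set
$N\cap\{\wt\phi\ge-\eta\}$ the function $\wt\phi$ has no critical points, and
$e^{\Lambda\wt\phi}$ is strongly plurisubharmonic there for a large
$\Lambda>0$. Let $\kappa$ be a smooth convex function which is constant on
$(-\infty,e^{-\Lambda\eta}]$, has $\kappa'>0$ elsewhere, and satisfies
$\kappa(1)=0$. Then
\[
	\psi=\kappa\bigl(e^{\Lambda\wt\phi}\bigr)
\]
is a smooth plurisubharmonic exhaustion function on $X$ with the same sign as
$\wt\phi$. The required inclusions hold because $\wt\phi\le\phi$, with equality
outside $N\subset U$, and $\wt\phi=-\infty$ on $M$.

On $\Sigma_\psi\cap N$ the function $\psi$ is strongly plurisubharmonic and has
no critical points. Outside $N$ it is a convex function of $\phi$, with
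positive derivative where $\phi\ge0$, and $\Sigma_\psi\bs N=\Sigma_\phi\bs N$.
Hence (a) and (b) hold for $\psi$, and its critical points in $\Sigma_\psi$ are
those of $\phi$ in $\Sigma_\phi\bs\{p\}$. Finally, (c) follows from
\eqref{rescale}, since $N\cap bL=\emptyset$.
\end{proof}

\section{Approximation with interpolation}
From now on we fix a closed subvariety $A\subset X$ and a complex manifold $Y$
with a Riemannian distance $d_Y$. We may take $d_Y$ complete, since every
Riemannian metric is dominated by a complete one.

Let $K\subset X$ be compact. A continuous map $f\colon X\to Y$ will be called
\emph{$K$-admissible} if it is holomorphic near $K$ and $f|_A$ is holomorphic.
A \emph{$(K,\e)$-homotopy} of such a map is a homotopy $f_t\colon X\to Y$, with
$f_0=f$, whose members equal $f$ on $A$, are holomorphic on a common
neighborhood of $K$, and satisfy $d_Y(f_t,f)<\e$ on $K$.

Besides Cartan's theorems A and B, the Oka--Weil theorem, and the embedding and
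retraction theorems for Stein manifolds \cite{GR,Ho}, we use two known results.
\begin{itemize}
\item[(M)] Let $K$ and $S=K\cup M$ be compact $\cH(X)$-convex sets, where
$M=\overline{S\bs K}$ is a smooth totally real submanifold, possibly with
boundary. Every continuous function on $S$ which extends holomorphically near
$K$ is a uniform limit on $S$ of functions in $\cH(X)$. This is the Mergelyan
theorem \cite[Theorem 20]{FFW}, which goes back to \cite{HW}, combined with
smoothing away from $K$ and the Oka--Weil theorem.
\item[(P)] Let $S\subset X$ be a compact set with a basis of Stein
neighborhoods and let $f\colon S\to Y$ be continuous. Suppose that each point
of $S$ has a compact neighborhood $B$ such that $f|_{S\cap B}$ is a uniform
limit of maps holomorphic near $S\cap B$. Then the graph of $f$ has a Stein
neighborhood in $X\times Y$ (Poletsky \cite[Theorem 3.1]{P}).
\end{itemize}
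The next lemma is known, and so is the method of proof; compare
\cite[Theorem 3.2]{F1}, \cite[Theorem 3.1]{F2} and \cite[\S 4]{P}. We include
the argument to obtain exactly the form that we use.

\begin{lemma}
\label{approx}
Let $K\subset S$ be compact $\cH(X)$-convex sets such that either
\begin{itemize}
\item[(1)] $S\bs K\subset A$, or
\item[(2)] $S=K\cup M$, where $M\subset X\bs A$ is a smooth compact totally
real disc with $M\cap K=bM$.
\end{itemize}
For every $\e>0$, every $K$-admissible map $f$ has a $(K,\e)$-homotopy to an
$S$-admissible map.
\end{lemma}

\begin{proof}
The local hypothesis of (P) is clear at points of $K$. At a point of $S\bs K$
it holds in case (1) because $f|_A$ extends locally to a holomorphic map. In
case (2) it follows by applying (M) to the components of $f$ in a chart,
multiplied by a cutoff function vanishing near $K$. So the graph of $f|_S$ has
a Stein neighborhood $T$. Choose a proper holomorphic embedding
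$\iota\colon T\to\C^\ell$. A holomorphic retraction onto $\iota(T)$ provides a
holomorphic map $\pi$ from a neighborhood of $\iota(T)$ to $Y$ with
$\pi(\iota(x,y))=y$. On a small relatively compact Stein neighborhood $V$ of
$S$ put $u(x)=\iota(x,f(x))$, so that $f=\pi\circ u$.

Extend $u|_{A\cap V}$ to a holomorphic map $u_0\colon V\to\C^\ell$, and let
$g_1,\dots,g_s\in\cH(X)$ generate the ideal sheaf of $A$ at every point of $V$.
By theorem B,
\begin{equation}
\label{division}
	u=u_0+\sum_j g_ja_j
\end{equation}
near $K$, with holomorphic $\C^\ell$-valued coefficients $a_j$. In case (1) we
approximate the $a_j$ on $K$ by $a_j'\in\cH(X)^\ell$. In case (2) the $g_j$
have no common zero on $M$, and we first replace $a_j$ by
\[
	\theta a_j+(1-\theta)\frac{\overline g_j\,(u-u_0)}{\sum_i|g_i|^2},
\]
where $\theta$ is a cutoff function equal to $1$ near $K$ and supported where
\eqref{division} holds. Then \eqref{division} holds on all of $S$, and (M)
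provides approximations $a_j'\in\cH(X)^\ell$ on $S$.

In both cases $u'=u_0+\sum_jg_ja_j'$ is holomorphic on $V$, equals $u$ on
$A\cap V$, and is as close to $u$ on $S$ as we wish. Let
$\zeta\colon X\to[0,1]$ be a cutoff function, equal to $1$ near $S$ and
supported in a neighborhood of $S$ on which $u'$ is still close to $u$. The
maps $f_t=\pi\bigl(u+t\zeta(u'-u)\bigr)$, extended by $f$ outside the support
of $\zeta$, form the required homotopy.
\end{proof}

\section{Proof of theorems \ref{T1} and \ref{T2}}
We prove the following more precise statement. The set $K$ may be empty.

\begin{theorem}
\label{T3}
Let $K\subset X$ be a compact $\cH(X)$-convex set, let $f\colon X\to Y$ be
$K$-admissible, and let $\e>0$. There are a Stein domain
$\Omega\supset A\cup K$ which is Runge in $X$, a smooth family of
diffeomorphisms $h_t\colon X\to h_t(X)\subset X$, and a homotopy
$F_t\colon\Omega\to Y$ $(t\in[0,1])$ such that
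\begin{itemize}
\item[(i)] $h_0=id_X$, $h_t(X)=X$ for $t<1$, $h_1(X)=\Omega$, and all $h_t$
equal the identity on a fixed neighborhood of $A\cup K$;
\item[(ii)] $F_0=f|_\Omega$, all $F_t$ equal $f$ on $A$, and $F_1$ is
holomorphic;
\item[(iii)] all $F_t$ are holomorphic near $K$ and satisfy $d_Y(F_t,f)<\e$ on
$K$.
\end{itemize}
\end{theorem}

Theorem \ref{T2}, and with it theorem \ref{T1}, follows with $\wt f=F_1$: the
homotopy $f\circ h_t$, followed by $F_t\circ h_1$, joins $f$ to
$\wt f\circ h_1$ relative to $A$. The inductive step is the next lemma.

\begin{lemma}
\label{step}
Let $K$, $f$ and $\e$ be as in theorem \ref{T3}, and let $Q\subset X$ be
compact. There are a compact $\cH(X)$-convex set $K'$ with $K\subset\Int K'$, a
$(K,\e)$-homotopy from $f$ to a $K'$-admissible map, and a diffeotopy
$G_t\colon X\to X$, fixed on a neighborhood of $A\cup K$, with $G_0=id_X$ and
$G_1(Q)\subset K'$.
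\end{lemma}

\begin{proof}
Choose a regular value $c$ of $\rho$ such that $L=\{\rho\le c\}$ contains
$K\cup Q$. The set $S=K\cup(A\cap L)$ is $\cH(X)$-convex. Indeed, its hull lies
in $L$. Given $x\in L\bs S$, choose $g,u\in\cH(X)$ with $g|_A=0$,
$g(x)=u(x)=1$ and $|u|<1$ on $K$; then $gu^\nu$ separates $x$ from $S$ for
large $\nu$. By lemma \ref{approx}\,(1) we may assume, after a
$(K,\e/2)$-homotopy, that $f$ is holomorphic on an open set $U\supset S$.

We first find a function $\phi$ adapted to $L$ such that
\begin{equation}
\label{state}
	\phi<0\ \text{ on }S,\qquad f\text{ is $W_\phi$-admissible}.
\end{equation}
Take a smooth strongly plurisubharmonic exhaustion function $\phi_0$ and a
number $\delta>0$ with $\phi_0<-\delta$ on $S$ and $\phi_0>0$ on $X\bs U$. For
any $\Lambda>0$ there is a smooth convex nondecreasing function $\chi\ge0$
which is affine with slope $\Lambda$ near $c$ and satisfies $\chi(c)<\delta$.
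The strongly plurisubharmonic exhaustion function $\phi=\phi_0+\chi(\rho)$ is
negative on $S$ and positive on $X\bs U$, so \eqref{state} holds. Along $bL$ we
have $Z_\phi=Z_{\rho+\phi_0/\Lambda}$, which tends uniformly to $Z_\rho$ as
$\Lambda\to\infty$. Hence $d\rho(Z_\phi)>0$ on $bL$ for large $\Lambda$. A
generic $\cC^2$-small perturbation with compact support preserves all of this
and gives (b).

Suppose that $\phi$ has $m\ge1$ critical points in $\Sigma_\phi$, and let $M$
be the disc of lemma \ref{main}. It misses $A$, because $M\subset\Sigma_\phi$
and $\phi<0$ on $A\cap L$. By lemma \ref{approx}\,(2), an arbitrarily small
homotopy makes $f$ holomorphic on an open set containing $W_\phi\cup M$. Lemma
\ref{main}, applied with this open set, gives an adapted function with $m-1$
critical points which again satisfies \eqref{state}. After $m$ such steps, each
a $(K,\e/(2m))$-homotopy, we have \eqref{state} for an adapted function $\phi$
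without critical points in $\Sigma_\phi$. Put $K'=W_\phi$.

The compact set $\Sigma_\phi$ is disjoint from $A\cup K$. Let $\zeta\ge0$ be a
smooth function, equal to $1$ on $\Sigma_\phi$, whose support is compact,
misses $A\cup K$, and lies where $\phi$ is strongly plurisubharmonic. The flow
of $-\zeta Z_\phi$ is complete, is fixed near $A\cup K$, and never increases
$\phi$. On $\Sigma_\phi$ it decreases $\phi$ at a rate bounded away from zero,
and by (c) a trajectory can leave $\Sigma_\phi$ only by entering $\{\phi<0\}$.
So at some finite time the flow maps $L\supset Q$ into $K'$. Rescaling time
gives $G_t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T3}]
Let $Q_1\subset Q_2\subset\cdots$ be compact sets whose interiors cover $X$.
Start with $K_0=K$, $f^0=f$ and $H^0=id_X$. For $j=1,2,\dots$ apply lemma
\ref{step} to $K_{j-1}$, $f^{j-1}$, the number $2^{-j-1}\e$ and the compact set
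$H^{j-1}(Q_j)$. We obtain a set $K_j$, a $K_j$-admissible map $f^j$ and a
diffeotopy $G^j_t$, and we put $H^j=G^j_1\circ H^{j-1}$. Then
\[
	K_{j-1}\subset\Int K_j,\qquad H^j(Q_j)\subset K_j .
\]
The set $\Omega=\bigcup_jK_j$ is open and is exhausted by compact
$\cH(X)$-convex sets. Hence it is Stein, and it is Runge in $X$ by the
Oka--Weil theorem.

Let $t_j=1-2^{-j}$. On the interval $[t_{j-1},t_j]$ let $h_t$ run through the
diffeotopy $G^j_s\circ H^{j-1}$, $s\in[0,1]$, with a smooth parametrization
which is stationary near the endpoints. The diffeotopies $G^i_s$ with $i>j$ fix
$K_j$ pointwise, so
\begin{equation}
\label{stable}
	h_t=H^j\quad\text{on }(H^j)^{-1}(K_j)\supset Q_j,\qquad t_j\le t<1 .
\end{equation}
The family therefore extends smoothly to $t=1$, and $h_1$ is an injective local
diffeomorphism. By \eqref{stable} we have $h_1(Q_j)\subset K_j\subset h_1(X)$
for every $j$. Thus $h_1(X)=\Omega$.

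A point $x\in A\cup K$ is fixed by every $h_t$, so it lies in $\Omega$ and
hence in some $\Int K_j$. The finitely many diffeotopies $G^1_s,\dots,G^j_s$
fix a neighborhood of $x$, and all later ones fix $K_j$. This proves (i).

Finally, on $[t_{j-1},t_j]$ let $F_t$ run through the
$(K_{j-1},2^{-j-1}\e)$-homotopy from $f^{j-1}$ to $f^j$, restricted to
$\Omega$. For $t_j\le t<1$ the map $F_t$ is holomorphic on $\Int K_j$ and lies
within $2^{-j-1}\e$ of $f^j$ on $K_j$. Since $d_Y$ is complete, $F_t$ converges
uniformly on compact subsets of $\Omega$, as $t\to1$, to a holomorphic map
$F_1$. The resulting homotopy satisfies (ii) and (iii).
\end{proof}

\begin{remark}
Forstneri\v c and Slapar also consider the situation in which one starts from
an almost complex structure other than the given Stein structure
\cite[Theorem 3.1]{FS2}. Already when $Y$ is a point, that statement includes
Eliashberg's existence theorem \cite{E} for Stein structures on $X$ in a
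prescribed homotopy class. We do not reprove that existence theorem, which is
not needed for theorems \ref{T1} and \ref{T2}. When the initial structure is
Stein, theorem \ref{T3} gives all the conclusions of
\cite[Theorem 3.1]{FS2}, including the approximation on $K$.
\end{remark}

\section{The case $\dim_\C X=2$}
The dimension of $X$ played no role above. For a Stein surface, theorem
\ref{T2} therefore gives \cite[Theorem 4.1]{FS2} with a diffeomorphism in place
of the homeomorphism. This does not conflict with the framing obstruction of
Eliashberg \cite{E} and Gompf \cite{Go}, which arises when an arbitrary
attached $2$-disc is to be made totally real with Legendrian boundary. As in
\cite{CE}, our discs are supplied by the Stein structure itself, and they have
both properties from the start by \eqref{isotropic}.

\end{document}
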